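\documentclass[11pt,tightenlines,eqsecnum,aps,prd,amsmath,amssymb,nofootinbib]{revtex4-1}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cA}{\boldsymbol{\mathcal{A}}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{A Local Action for Electrodynamics without Potentials:\\
Duality Symmetry and the Origin of Aharonov--Bohm Non-Locality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Maxwell's equations with sources are known to follow from a non-local action that depends on the electric and magnetic fields and on one Lagrange multiplier. We show that for prescribed sources neither the non-locality nor the multiplier is needed. We give a local, duality invariant action in $\bE$ and $\bB$ alone whose equations, for fields that decay at infinity, are equivalent to all four Maxwell equations with electric and magnetic sources. Its free part is essentially unique at lowest order, and it extends to inhomogeneous media. For dynamical matter the multiplier can still be removed, but we prove that a single dynamical charge makes the non-locality unavoidable. Under a mild regularity condition, every Lagrangian that is local in time and describes the fields and a rigid charge in the presence of external sources has the standard symplectic form, up to a constant factor. This fixes both the non-local kernel and the Aharonov--Bohm phase.
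\end{abstract}

\maketitle

\section{Introduction}

An action principle does two jobs. It produces the equations of motion, and it supplies the symplectic structure on which brackets and quantum phases depend. In electrodynamics both are normally done by the local density $-\frac14F_{\mu\nu}F^{\mu\nu}-A^\mu J_\mu$, whose variable is the potential. Half of the Maxwell equations then hold by definition, magnetic sources are excluded, and electric-magnetic duality is hidden. The equations themselves make no reference to a potential. With electric and magnetic sources they read
\begin{align}
\br_e&\equiv\partial_t\bE-\nabla\times\bB+\bJ_e=0\ , & g_e&\equiv\nabla\cdot\bE-\rho_e=0\ , \label{max1}\\
\br_m&\equiv\partial_t\bB+\nabla\times\bE+\bJ_m=0\ , & g_m&\equiv\nabla\cdot\bB-\rho_m=0\ . \label{max2}
\end{align}
It is natural to ask for an action that yields all of them when $\bE$ and $\bB$ are varied freely.

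[We work on $\mathbb{R}^3$, in Lorentz--Heaviside units with unit speed of light. Repeated indices are summed, and sources are conserved. We write $(\mathbf{F},\mathbf{F}')=\int d^3x\,\mathbf{F}\cdot\mathbf{F}'$, and $G=(-\nabla^2)^{-1}$ is convolution with $1/4\pi|\bx|$. The subscripts T and L denote transverse and longitudinal parts.]

Jackiw \cite{jackiw} wrote down such an action for electric sources. It is non-local in space and contains two Lagrange multipliers. Bernabeu and Navarro-Salas \cite{BNS} showed that no multiplier is needed in vacuum and that one is enough with sources. Their Lagrangian density is
\be\label{BNS}
\mathcal{L}_{\rm NL}=(\partial_t\bE+\bJ_e)\cdot\cA[\bB]-\frac12(\bE^2+\bB^2)-\lambda(\nabla\cdot\bE-\rho_e)\ ,
\ee
where $\cA[\bB]\equiv\nabla\times G\bB$, that is,
\be\label{kernel}
\mathcal{A}^i[\bB](\bx)=\int d^3x'\,\omega_{ij}(\bx,\bx')B^j(\bx')\ ,\qquad
\omega_{ij}(\bx,\bx')=\epsilon^{ijk}\partial_k\frac{-1}{4\pi|\bx-\bx'|}\ .
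\ee
They used it to discuss duality and the magnetic Aharonov--Bohm (AB) effect \cite{AB}. They also pointed out that $\lambda$ is the scalar potential under another name, and argued, without a proof, that a formulation in terms of the fields has to be non-local.

The local formulations known to us need additional ingredients. The Lagrangian of Anderson and Arthurs \cite{AA} and of Rosen \cite{rosen} gives only the two curl equations. Vollick \cite{vollick} completed it with the Gauss laws by means of two multipliers, which are harmonic on-shell and are removed by a boundary condition. The vector Lagrangian of Refs.~\cite{MJ,sudbery} gives all the equations, but it amounts to four actions that must be stationary at once. The recent Lorentz and duality invariant action of Aggarwal, Chakrabarti and Raman \cite{ACR} uses the field strength as a variable, together with two extra gauge fields, and couples it to two-form sources from which the currents are derived.

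The first aim of this paper is to obtain (\ref{max1}) and (\ref{max2}) from a single local action with no variables other than $\bE$ and $\bB$. As in Ref.~\cite{BNS}, the fields are assumed to decay at infinity. The second aim is to find out when the kernel (\ref{kernel}) is really required. We will prove that it is forced as soon as one charge responds to the field, and that the AB phase is forced with it.

\section{The Free Local (Duality Invariant) Action}

Consider a set of oscillators with the first-order Lagrangian
\be\label{osc}
L=\dot q\cdot\omega p-\frac12(q\cdot q+p\cdot p)\ ,
\ee
where $\omega$ is a symmetric matrix. The equations of motion are $p=\omega\dot q$ and $q=-\omega\dot p$. They contain the constraints, since they set to zero the components of $q$ and $p$ along the kernel of $\omega$. It is well known that a given motion can have inequivalent Lagrangians \cite{CS,henneaux}. Here, if $W$ is symmetric and commutes with $\omega$, the Lagrangian
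\be\label{oscW}
L_W=\dot q\cdot W\omega p-\frac12(q\cdot Wq+p\cdot Wp)
\ee
gives the same equations multiplied by $W$. Nothing is lost if $W$ is injective.

The free part of (\ref{BNS}), without the multiplier, has the form (\ref{osc}). On transverse fields, the choice $W=\nabla\times$ turns it into the Lagrangian of Refs.~\cite{AA,rosen}. The curl is not injective, and the Gauss laws are lost. The operator $W=-\nabla^2$, in contrast, is injective on decaying fields, and it cancels the Green's function in (\ref{kernel}).

\subsection{Local Formulation in Terms of $\bE$ and $\bB$}\label{sec:free}

After integrations by parts, this choice leads to the density
\begin{align}\label{L0}
\mathcal{L}_0={}&\frac12\left(\partial_t\bE\cdot\nabla\times\bB-\partial_t\bB\cdot\nabla\times\bE\right)
-\frac12\left[(\nabla\times\bE)^2+(\nabla\times\bB)^2\right]\nonumber\\
&-\frac12\left[(\nabla\cdot\bE)^2+(\nabla\cdot\bB)^2\right]\ .
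\end{align}
The first line has the form of the two-potential Lagrangian of Deser and Teitelboim \cite{DT} and of Schwarz and Sen \cite{SS}, with the fields in the place of the potentials. In that setting the second line would fix the gauge. Here it produces the Gauss laws.

We say that a function or distribution \emph{decays} if its convolution with any smooth function of compact support in spacetime tends to zero as $|\bx|\to\infty$, at each time. This holds for every continuous field that tends to zero uniformly on bounded time intervals, however slowly. Derivatives of a decaying field also decay, because they can be moved onto the test function.

\medskip
\noindent\textbf{Result 1.} \emph{For decaying fields, the six Euler--Lagrange equations of (\ref{L0}) are equivalent to the eight vacuum Maxwell equations.}
\medskip

To see this, take variations of compact support. In the notation of (\ref{max1}) and (\ref{max2}), with the sources set to zero, one finds
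\be\label{EL}
\frac{\delta S}{\delta\bE}=-\nabla\times\br_m+\nabla g_e\ ,\qquad
\frac{\delta S}{\delta\bB}=\nabla\times\br_e+\nabla g_m\ .
\ee
Both expressions vanish on Maxwell fields. For the converse we also use the off-shell identities
\be\label{ident}
\nabla\cdot\br_e=\partial_tg_e\ ,\qquad\nabla\cdot\br_m=\partial_tg_m\ .
\ee
If (\ref{EL}) vanishes, its divergence gives $\nabla^2g_e=\nabla^2g_m=0$. A decaying solution of Laplace's equation is zero, since each of its convolutions with a test function vanishes by the maximum principle. Hence $g_e=g_m=0$ at all times. Equations (\ref{EL}) and (\ref{ident}) now say that $\br_e$ and $\br_m$ have zero curl and zero divergence. Their components are therefore harmonic, and they vanish for the same reason. No condition on the initial data has been used.

\subsection{Electric-Magnetic Duality Symmetry}

The density (\ref{L0}) is exactly invariant under the duality rotations $\mathbf{F}\to e^{-i\theta}\mathbf{F}$, where $\mathbf{F}=\bE+i\bB$. The Noether charge is
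\be\label{zilch}
Q=\frac12\int d^3x\,\left(\bE\cdot\nabla\times\bE+\bB\cdot\nabla\times\bB\right)\ ,
\ee
which is Lipkin's zilch \cite{lipkin}. The non-local action gives instead the helicity \cite{BNS,DT,calkin}. The two charges are neighbours in the known hierarchy of conserved quantities generated by taking curls \cite{CB}. Similarly, the Hamiltonian of (\ref{L0}) is $\frac12\int d^3x\,(\partial_i\bE\cdot\partial_i\bE+\partial_i\bB\cdot\partial_i\bB)$, which is positive but is not the energy. Thus the local and non-local actions have the same solutions and different brackets.

Duality also singles out (\ref{L0}). Call a local density \emph{admissible} if it has the following properties. It is a quadratic form, with constant coefficients, in $\bE$, $\bB$ and finitely many of their derivatives. It is invariant under spatial and duality rotations, up to total derivatives. Among fields that are smooth in $t$ and of Schwartz class in $\bx$, its solutions are exactly the vacuum Maxwell fields.

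\medskip
\noindent\textbf{Result 2.} \emph{No admissible density has field equations of order less than two. Those of order two are, up to total derivatives, $\alpha$ times the first line of (\ref{L0}) plus $\beta$ times the second, with constants $\alpha,\beta\neq0$.}
\medskip

By duality invariance, the Euler--Lagrange operator acts complex-linearly on $\mathbf{F}$. On modes $e^{i(\bk\cdot\bx-\nu t)}$ it is a Hermitian $3\times3$ matrix, polynomial in $\nu$ and $\bk$. Rotational covariance gives this matrix the form
\be\label{symbol}
a_0\,\mathbf{1}+a_1\,(i\bk\times)+a_2\,\bk\bk^{T}\ ,
\ee
where the $a_n$ are real polynomials in $\nu$ and $k^2$. On the two helicity vectors $i\bk\times$ has the eigenvalues $s=\pm|\bk|$. The transverse and longitudinal eigenvalues of (\ref{symbol}) are then
\be
P(\nu,s)=a_0(\nu,s^2)+s\,a_1(\nu,s^2)\ ,\qquad
\Lambda(\nu,k^2)=a_0(\nu,k^2)+k^2a_2(\nu,k^2)\ .
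\ee
The Maxwell equations are $i\partial_t\mathbf{F}=\nabla\times\mathbf{F}$ and $\nabla\cdot\mathbf{F}=0$. Their wave packets must be solutions, so $P(s,s)=0$ and $P=(\nu-s)N$ for some polynomial $N$.

Suppose that $N$ is zero or depends on $\nu$. The ordinary differential equation $P(i\partial_t,|\bk|)h=0$ is then empty or of order at least two. On a small ball in $\bk$-space, away from the origin and from the zeros of the leading coefficient, it has a smooth solution $h(t,\bk)$ with $h=0$ and $\partial_th=1$ at $t=0$. Multiplying by a bump function and by the positive helicity vector gives a nonzero solution that vanishes at $t=0$. This is not a Maxwell field. In the same way, if $\Lambda$ is zero or depends on $\nu$, there is a nonzero longitudinal solution. Therefore $N=N(s)$ and $\Lambda=\Lambda(k^2)$, and both are nonzero polynomials.

At $\bk=0$ both eigenvalues equal $a_0(\nu,0)$. Hence $\nu N(0)=\Lambda(0)$ for all $\nu$, which requires
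\be\label{zero}
N(0)=\Lambda(0)=0\ .
\ee
The order is thus at least two. If it equals two, then $N=\alpha s$ and $\Lambda=-\beta k^2$ with $\alpha,\beta\neq0$. These are the eigenvalues produced by the two lines of (\ref{L0}) with weights $\alpha$ and $\beta$. The proof of Result 1 applies to any such weights, so Result 2 follows.

Equation (\ref{zero}) has two further consequences, valid for admissible densities of any order. First, every spatially uniform $\mathbf{F}(t)$ is a solution, so a condition at infinity cannot be avoided. Second, no admissible action is invariant under the usual Lorentz transformations of $F_{\mu\nu}$. The symbol of an invariant one would vanish for all timelike $(\nu,\bk)$, and hence identically.

\section{The Action with Matter}

\subsection{Prescribed Sources and Media}

Prescribed electric and magnetic sources can be included without giving up locality or adding variables. We take
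\begin{align}\label{Lloc}
\mathcal{L}={}&\left(\tfrac12\partial_t\bE+\bJ_e\right)\cdot\nabla\times\bB-\left(\tfrac12\partial_t\bB+\bJ_m\right)\cdot\nabla\times\bE
-\frac12\left[(\nabla\times\bE)^2+(\nabla\times\bB)^2\right]\nonumber\\
&-\frac12\left[(\nabla\cdot\bE-\rho_e)^2+(\nabla\cdot\bB-\rho_m)^2\right]\ .
\end{align}

\noindent\textbf{Result 3.} \emph{For decaying fields and decaying conserved sources, the Euler--Lagrange equations of (\ref{Lloc}) are equivalent to the full system (\ref{max1}), (\ref{max2}).}
\medskip

Indeed, the variational derivatives are again (\ref{EL}), now with the sources included in $\br_{e,m}$ and $g_{e,m}$. The identities (\ref{ident}) still hold, by charge conservation. These two facts and decay were all that we used in Sec.~\ref{sec:free}.

The density (\ref{Lloc}) is invariant when fields and sources are rotated together, and it contains no Dirac strings. The equivalence of the two sets of equations holds for distributions, so it covers point charges and monopoles on given trajectories.

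The construction does not depend on translation invariance. In a linear medium, let $U=(\mathbf{D},\bB)$ and $(\bE,\mathbf{H})=M(\bx)U$. We take $M$ to be a smooth, symmetric, time-independent $6\times6$ matrix whose eigenvalues lie between two positive constants. This includes the effective media that represent stationary gravitational fields \cite{plebanski}, whenever these bounds hold. Define $C(\bE,\mathbf{H})=(\nabla\times\mathbf{H},-\nabla\times\bE)$, $J=(\bJ_e,\bJ_m)$ and $\rho=(\rho_e,\rho_m)$. The Maxwell equations become
\be
r\equiv\partial_tU-CMU+J=0\ ,\qquad g\equiv\nabla\cdot U-\rho=0\ ,
\ee
where $g$ has two components. The generalization of (\ref{Lloc}) is
\be\label{Lmed}
\mathcal{L}_M=\left(\tfrac12\partial_tU+J\right)\cdot MCMU-\frac12(CMU)\cdot M(CMU)-\frac12|g|^2\ .
\ee
The operator $MCM$ is antisymmetric under integration by parts, so the Euler--Lagrange equation is
\be\label{ELmed}
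MCMr=\nabla g\ .
\ee

For smooth fields such that $r$ and $g$ are square integrable at each time, (\ref{ELmed}) is equivalent to $r=g=0$. To prove the nontrivial direction, note that it implies $\nabla\cdot(M^{-1}\nabla g)=0$. Let $\zeta_R$ be a compactly supported cutoff, equal to one for $|\bx|<R$, with $|\nabla\zeta_R|\le2/R$. Multiplying by $\zeta_R^2g$, integrating by parts and using the bounds on $M$ gives
\be
\|\zeta_R\nabla g\|_{L^2}\le\frac{\rm const}{R}\,\|g\|_{L^2}\ .
\ee
Letting $R\to\infty$ shows that $g$ is constant in space, and so zero. Then $CMr=0$ and $\nabla\cdot r=\partial_tg=0$. Curl-free and divergence-free fields are orthogonal in $L^2$, so $(r,Mr)=0$ and $r=0$.

\subsection{Dynamical Matter}

Adding a kinetic term for the sources to (\ref{Lloc}) does not give the Lorentz force. For dynamical, electrically charged matter we return to (\ref{BNS}), from which the multiplier can still be removed. Define
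\be
\cV[\bE]=G\,\nabla\cdot\bE\ ,\qquad\text{so that}\qquad\bE_{\rm L}=-\nabla\cV[\bE]\ .
\ee
The functionals $\cV$ and $\cA$ are the familiar expressions of the Coulomb gauge potentials in terms of the fields \cite{belinfante}. We substitute $\lambda=-\cV[\bE]$ \emph{before} varying. Let $L_{\rm m}[\psi;A^0,\mathbf{A}]$ be any gauge invariant matter Lagrangian, with $\rho_e=-\delta L_{\rm m}/\delta A^0$ and $\bJ_e=\delta L_{\rm m}/\delta\mathbf{A}$. It may include external sources. For fields that fall off fast enough for the integrals to converge, the substitution gives
\be\label{Lstar}
L_*=(\partial_t\bE,\cA[\bB])-\frac12\int d^3x\left(\bE_{\rm T}^2-\bE_{\rm L}^2+\bB^2\right)+L_{\rm m}\big[\psi;\cV[\bE],\cA[\bB]\big]\ .
\ee

The transverse and longitudinal parts of the equation for $\bE$, and the equation for $\bB$, are
\be\label{ELstar}
\bE_{\rm T}=-\partial_t\cA[\bB]\ ,\qquad\bE_{\rm L}=-\nabla G\rho_e\ ,\qquad\bB=\cA[\partial_t\bE+\bJ_e]\ .
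\ee
The divergences of the last two are the Gauss laws, and the curl of the first is then Faraday's law. The matter equations imply charge conservation, so $\partial_t\bE+\bJ_e$ is transverse and the curl of the last equation is the Amp\`ere--Maxwell law. Moreover,
\be\label{onshell}
\bE=-\nabla\cV-\partial_t\cA\ ,\qquad\bB=\nabla\times\cA
\ee
on-shell, so the matter moves in the correct fields. Conversely, every solution of the usual theory, written in the Coulomb gauge, satisfies (\ref{ELstar}).

For a test charge $e$ the interaction in (\ref{Lstar}) is $e\,\dot\bq\cdot\cA[\bB]-e\cV[\bE]$. By (\ref{onshell}) and Stokes' theorem, two paths that bound a spacetime surface $\Sigma$ acquire the relative phase
\be
\frac e\hbar\oint\left(\cA\cdot d\bq-\cV\,dt\right)=\frac e\hbar\int_\Sigma\left(\bB\cdot d\mathbf{S}+E^i\,dx^i\wedge dt\right)\ .
\ee
The electric AB effect is thus obtained along with the magnetic one, with no potential among the variables.

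\subsection{Non-Locality and the Aharonov--Bohm Effect}

Could a better choice of Lagrangian remove the non-locality of (\ref{Lstar}) as well? The usual argument against this \cite{AB,ACoR} takes the AB phase as given, and the argument of Ref.~\cite{BNS} takes the bracket of $\bE$ and $\bB$ as given. But brackets and phases depend on the Lagrangian, as (\ref{L0}) illustrates. We will therefore start from the classical equations of motion alone.

To avoid infinite self-energies we use a rigid charge $e\neq0$ at position $\bq$ (the Abraham model \cite{spohn}). Its profile $\varphi$ is smooth, spherically symmetric and compactly supported, with unit integral. Write $\varphi_\bq(\bx)=\varphi(\bx-\bq)$ and $\langle\bE\rangle=\int d^3x\,\varphi_\bq\bE$. The equations are
\begin{align}\label{ML}
\dot\bq&=\bv(\bp)\ , & \partial_t\bE&=\nabla\times\bB-e\varphi_\bq\bv-\bJ_{\rm ext}\ , & \nabla\cdot\bE&=e\varphi_\bq+\rho_{\rm ext}\ ,\nonumber\\
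\dot\bp&=e\langle\bE\rangle+e\,\bv\times\langle\bB\rangle\ , & \partial_t\bB&=-\nabla\times\bE\ , & \nabla\cdot\bB&=0\ ,
\end{align}
with either $\bv=\bp/m$ or $\bv=\bp/\sqrt{m^2+\bp^2}$, and $m>0$. The external sources are smooth, conserved and of compact support in spacetime.

Let $\bE_0$ be the Coulomb field of the charge placed at the origin. When the external sources are off, we use the space $\cM$ of states $z=(\bq,\bp,\bE,\bB)$ that obey the two Gauss laws and for which $\bE-\bE_0$ and $\bB$ are smooth and compactly supported. For a tangent vector $u=(\delta\bq,\delta\bp,\delta\bE,\delta\bB)$, the Gauss laws say that $\delta\bB$ and
\be
\Delta\bE\equiv\delta\bE+e\varphi_\bq\,\delta\bq
\ee
are divergence-free.

Now let $L$ be a Lagrangian for $\xi=(\bq,\bE,\bB)$. Under variations of compact support in space,
\be\label{firstvar}
\delta L=\frac{\delta S}{\delta\xi}\cdot\delta\xi+\frac{d}{dt}\Theta(\delta\xi)\ .
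\ee
On the solutions of (\ref{ML}) without external sources, the boundary term $\Theta$ is a one-form $\vartheta_t$ on $\cM$. Its exterior derivative $\sigma_t=d\vartheta_t$ is the symplectic form of $L$, whose inverse gives the brackets. For the Lagrangian (\ref{Lstar}) one finds
\be\label{thetastar}
\vartheta_*=\bp\cdot\delta\bq+(\cA[\bB],\Delta\bE)\ ,
\ee
and $\Omega=d\vartheta_*$ is the standard symplectic form,
\begin{align}\label{Omega}
\Omega(u_1,u_2)={}&\delta_1\bp\cdot\delta_2\bq-\delta_2\bp\cdot\delta_1\bq+e\langle\bB\rangle\cdot(\delta_1\bq\times\delta_2\bq)\nonumber\\
&+(\cA[\delta_1\bB],\Delta_2\bE)-(\cA[\delta_2\bB],\Delta_1\bE)\ .
\end{align}
Its second line contains the kernel (\ref{kernel}).

We make three assumptions about $L$.
\begin{itemize}
\item[(a)] It is local in time. That is, it is a smooth function of $t$ and of $\xi$, the external sources and finitely many of their time derivatives at time $t$.
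\item[(b)] For each choice of external sources, the solutions of (\ref{ML}) that start in $\cM$ are stationary points of the action.
\item[(c)] The form $\vartheta_t$ is smooth in $t$ and $z$. For fixed $t$, $z$ and $u$, the linear functional $\sigma_t(u,\cdot)$ is bounded when the field variations are measured in some Sobolev norm $H^s$.
\end{itemize}
Condition (c) holds for smooth local densities and for (\ref{Lstar}). We assume no symmetry, no linearity in the fields or in the charge, and no particular form of the kinetic terms.

\medskip
\noindent\textbf{Result 4.} \emph{If $L$ satisfies (a)--(c), there is a constant $\kappa$ such that}
\be\label{rigid}
\sigma_t=\kappa\,\Omega
\ee
\emph{on all of $\cM$ and for all $t$.}
\medskip

The proof is given in the Appendix. In finite dimensions, the use of invariant two-forms to study the ambiguity of the Lagrangian, and the fact that generic forces remove this ambiguity, go back to Henneaux \cite{henneaux} (see also Refs.~\cite{douglas,HS}). Result 4 establishes such uniqueness for the coupled system (\ref{ML}), including all the modes of the field. It fails for $e=0$, where (\ref{Lloc}) plus a free particle Lagrangian is a counterexample.

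The value $\kappa=0$ describes actions that define no brackets at all, such as the sum of the squares of the equations of motion. It does not occur for Lagrangians of the usual type. Suppose that $L$ contains only first time derivatives and is affine in $\partial_t\bE$ and $\partial_t\bB$, with coefficients of these velocities that do not depend on $\dot\bq$. Contracting (\ref{rigid}) with $\partial/\partial p_i$ then gives $\partial^2L/\partial\dot q^i\partial\dot q^j=\kappa\,\partial p_i/\partial\dot q^j$. So $\kappa\neq0$ whenever $L$ gives the particle any inertia.

The first consequence of (\ref{rigid}) concerns locality. We say that $L$ has \emph{finite range} $\ell$ if its mixed second variation vanishes for any two variations of the fields, or of their time derivatives, whose supports are more than $\ell$ apart. The dependence on the particle variables is not restricted. Every local Lagrangian has this property. We claim that \emph{no Lagrangian of finite range satisfies (a)--(c) with $\kappa\neq0$.}

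Let $\mathbf{b}$ and $\mathbf{d}$ be smooth, thin flux tubes around two circles with linking number one, carrying nonzero fluxes $\Phi_b$ and $\Phi_d$. Choose the circles so large that the tubes are more than $\ell$ apart, and place them away from the charge. Set $u_1=(0,0,0,\mathbf{b})$ and $u_2=(0,0,\mathbf{d},0)$. For a short time the corresponding linearized solutions remain pure field variations whose supports are more than $\ell$ apart. The number $\sigma_t(u_1,u_2)$ is a finite sum of mixed second variations of $L$ on these solutions and of time derivatives of such terms, so it vanishes. On the other hand, $\nabla\times\cA[\mathbf{b}]=\mathbf{b}$, and Stokes' theorem gives
\be
\Omega(u_1,u_2)=(\cA[\mathbf{b}],\mathbf{d})=\Phi_b\Phi_d\neq0\ .
\ee
Hence $\kappa=0$, as claimed.

The second consequence concerns the AB phase. Every loop in $\cM$ bounds a disc (see the Appendix), so (\ref{rigid}) gives $\oint\vartheta_t=\kappa\oint\vartheta_*$. On loops with $\bB=0$ this is $\kappa\oint\bp\cdot d\bq$. The constant $\kappa$ is therefore the overall normalization of the action, and the de Broglie relation sets it to one. Now take a loop on which $\bp$ and $\bB$ are fixed, while $\bq$ goes once around a flux $\Phi_\bB$ and the ball containing the charge never meets the support of $\bB$. The term $(\cA[\bB],\delta\bE)$ in (\ref{thetastar}) integrates to zero, and
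\be\label{ABphase}
\frac1\hbar\oint\vartheta_t=\frac e\hbar\oint\langle\cA[\bB]\rangle\cdot d\bq=\frac{e\Phi_\bB}{\hbar}\ .
\ee
The left-hand side is the geometric phase that the phase space path integral assigns to the loop. It takes the AB value for every normalized Lagrangian obeying (a)--(c).

\section{Conclusions}

For prescribed sources, an action written in terms of $\bE$ and $\bB$ needs neither non-locality nor Lagrange multipliers. The density (\ref{Lloc}) is local and duality invariant, and it gives all four Maxwell equations, with electric and magnetic sources, under the fall-off condition already assumed in Ref.~\cite{BNS}. Its brackets are not the physical ones, so it should not be used to quantize the field.

For dynamical charges the multiplier can again be eliminated, as in (\ref{Lstar}), but the non-locality cannot. One charge obeying the Lorentz force is enough to determine the symplectic structure of the whole field, up to a factor. The kernel of Refs.~\cite{jackiw,BNS} and the AB phase then follow from the classical equations and the existence of an action with nontrivial brackets.

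The scope of this last statement should be kept in mind. It has been proved for a rigid extended charge, and for Lagrangians in $(\bq,\bE,\bB)$ that are local in time and allow for external sources. It does not apply to formulations with further independent fields, such as the usual one or that of Ref.~\cite{ACR}. We have not determined whether the external sources can be dispensed with, or whether the same uniqueness holds for Dirac matter.

\appendix

\section{Uniqueness of the Symplectic Form}

We begin with some preliminary facts.
\begin{itemize}
\item The field $\boldsymbol{\Pi}_\bq=-e\,\bq\int_0^1d\tau\,\varphi_{\tau\bq}$ has compact support and divergence $e(\varphi_\bq-\varphi)$. The variables $(\bq,\bp,\bE-\bE_0-\boldsymbol{\Pi}_\bq,\bB)$ therefore identify $\cM$ with a vector space. In particular, $\cM$ is connected and every loop bounds a disc. A form on $\cM$ is called smooth if it is smooth on every smooth finite-dimensional family of states with supports in a common ball.

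\item A smooth, compactly supported, divergence-free field on $\mathbb{R}^3$ is the curl of a smooth, compactly supported field. This is the Poincar\'e lemma for compact supports \cite{BT}.

\item We write the evolution equations in (\ref{ML}), without external sources, as $\dot z=X(z)$, with flow $\phi_t$. In each space $\mathbb{R}^6\times H^s\times H^s$, $s\geq0$, they are a smooth perturbation of the unitary free Maxwell evolution. The same is true of (\ref{kick}) below. The contraction mapping argument \cite{segal} gives unique solutions that depend smoothly on data and parameters. They are global, because the energy bounds $\bv$ on finite time intervals and Duhamel's formula then bounds the $H^s$ norms. Charge conservation and finite propagation speed keep them in $\cM$.

\item We write $\iota_Y$ for contraction with a vector field $Y$ and $\pounds_Y=d\,\iota_Y+\iota_Y d$ for the Lie derivative. With $\mathbf{e}_i$ the Cartesian basis and $\ba$ smooth and compactly supported, we will use the vector fields
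\begin{align}
V_i&=(0,\mathbf{e}_i,0,0)\ , & T_i&=(\mathbf{e}_i,0,-e\varphi_\bq\mathbf{e}_i,0)\ ,\nonumber\\
W_\ba&=(0,0,\nabla\times\ba,0)\ , & W'_\ba&=(0,0,0,\nabla\times\ba)\ .\label{fields}
\end{align}
By the Poincar\'e lemma, applied to $\Delta\bE$ and $\delta\bB$, they span every tangent space of $\cM$.
\end{itemize}

The form $\Omega$ is closed and satisfies $\iota_{V_i}\Omega=dq^i$. It obeys the bound in (c), because $\cA$ maps smooth compactly supported fields into $L^2$. It is also conserved. For the vector $X$ one has $\Delta\bE=\nabla\times\bB$ and $\cA[\delta\bB]=-\bE_{\rm T}$, so
\begin{align}
\Omega(X,u)&=\dot\bp\cdot\delta\bq-\bv\cdot\delta\bp-e(\bv\times\langle\bB\rangle)\cdot\delta\bq-(\bE,\Delta\bE)-(\bB,\delta\bB)\nonumber\\
&=-\bv\cdot\delta\bp-(\bE,\delta\bE)-(\bB,\delta\bB)\ .
\end{align}
This is minus the differential of the energy, and hence $\pounds_X\Omega=0$.

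\medskip
\emph{Step 1: invariance under external forces.} Let $z_\mu(t)$, $\mu\in S^1$, be a loop of solutions with the same external sources. Take $\delta=\partial_\mu$ in (\ref{firstvar}) and integrate over $\mu$. By (b),
\be\label{poincare}
\frac{d}{dt}\oint\Theta=\oint d\mu\,\partial_\mu L=0\ .
\ee
Without external sources, this and Stokes' theorem show that $\phi_t^*\sigma_t$ is independent of $t$, so
\be\label{conserved}
(\partial_t+\pounds_X)\sigma_t=0\ .
\ee

Next choose smooth, compactly supported functions $\chi(t)$ and $f(\bx)$, and the conserved sources
\be
\rho_{\rm ext}=\varepsilon\chi\nabla^2f\ ,\qquad\bJ_{\rm ext}=-\varepsilon\dot\chi\,\nabla f\ .
\ee
The shift $\bE\to\bE+\varepsilon\chi\nabla f$ removes them from the field equations and leaves an extra force on the charge. In the shifted variables, (\ref{ML}) is the following equation on $\cM$:
\be\label{kick}
\dot z=X(z)+\varepsilon\chi(t)Y_f(z)\ ,\qquad Y_f=e\langle\partial_if\rangle V_i\ .
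\ee
Take times $t_-$ before and $t_+$ after the support of $\chi$, and a loop of data at $t_-$ that does not depend on $\varepsilon$. By (a), the form $\Theta$ at $t_\pm$ is the source-free form $\vartheta_{t_\pm}$. By (\ref{poincare}), $\oint\vartheta_{t_+}$ is then independent of $\varepsilon$. Its derivative at $\varepsilon=0$ is
\be
0=\oint d\mu\;\sigma_{t_+}\!\left(\partial_\varepsilon z_\mu,\partial_\mu z_\mu\right)\ ,\qquad
\partial_\varepsilon z_\mu(t_+)=\int d\tau\,\chi(\tau)\,D\phi_{t_+-\tau}\,Y_f(z_\mu(\tau))\ .
\ee
The last integral converges in every $H^s$, so by (c) it can be taken outside $\sigma_{t_+}$. Using (\ref{conserved}) to transport the form back to time $\tau$, we obtain
\be
\int d\tau\,\chi(\tau)\oint d\mu\;\sigma_\tau\!\left(Y_f,\partial_\mu z_\mu(\tau)\right)=0\ .
\ee
Since $\chi$ is arbitrary, the inner integral vanishes for each $\tau$. Since the flow is invertible, $z_\mu(\tau)$ is an arbitrary loop. Therefore
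\be\label{closed}
d\,(\iota_{Y_f}\sigma_t)=0\qquad\text{for all $f$ and $t$.}
\ee

\medskip
\emph{Step 2: the momentum directions.} Put $\gamma_i=\iota_{V_i}\sigma_t$. Let $f$ coincide on a large ball with a polynomial of degree at most two. While the charge is inside that ball, $\langle\nabla f\rangle=\nabla f(\bq)$, because $\varphi$ is even and has unit integral. The ball is arbitrary, so the choices $f=x^i$ and $f=x^ix^j$ in (\ref{closed}) give, on all of $\cM$,
\be
d\gamma_i=0\ ,\qquad dq^i\wedge\gamma_j+dq^j\wedge\gamma_i=0\ .
\ee
For $i=j$ the second equation gives $\gamma_i=\kappa_i\,dq^i$ (no sum), with some functions $\kappa_i$. For $i\neq j$ it gives $\kappa_i=\kappa_j\equiv\kappa$. The first equation becomes $d\kappa\wedge dq^i=0$ for $i=1,2,3$. Thus $d\kappa=0$, and $\kappa$ depends at most on $t$.

Define the closed two-form
\be
\eta_t=\sigma_t-\kappa(t)\,\Omega\ .
\ee
It satisfies $\iota_{V_i}\eta_t=0$ and $(\partial_t+\pounds_X)\eta_t=-\dot\kappa\,\Omega$. Applying $\partial_t+\pounds_X$ to the first relation gives
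\be
\iota_{[X,V_i]}\eta_t=\dot\kappa\,dq^i\ .
\ee
Contract once more with $[X,V_i]=-\partial X/\partial p_i$. The left-hand side vanishes by antisymmetry, so $\dot\kappa\,\partial v^i/\partial p_i=0$ (no sum). The matrix $\partial v^j/\partial p_i$ is positive definite. Hence $\kappa$ is constant and $(\partial_t+\pounds_X)\eta_t=0$. It remains to show that $\eta_t=0$.

\medskip
\emph{Step 3: the position directions.} Call a time-independent vector field $Y$ \emph{null} if $\iota_Y\eta_t=0$ for all $t$. Combinations of null fields with variable coefficients are null. Two further rules hold.
\begin{itemize}
\item[(i)] If $Y$ is null, so is $[X,Y]$. This follows by applying $\partial_t+\pounds_X$ to $\iota_Y\eta_t=0$.
\item[(ii)] If $Y$ is null, then $\pounds_Y\eta_t=0$, since $\eta_t$ is closed. If $Z$ is also null, then so is $[Y,Z]$, since $\iota_{[Y,Z]}=\pounds_Y\iota_Z-\iota_Z\pounds_Y$.
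\end{itemize}
The $V_i$ are null. By (i), so are the fields
\be
\frac{\partial X}{\partial p_i}=\frac{\partial v^j}{\partial p_i}\left[T_j+e\,(\mathbf{e}_j\times\langle\bB\rangle)^k\,V_k\right]\ .
\ee
The matrix $\partial v^j/\partial p_i$ is invertible, so the $T_j$ are null.

\medskip
\emph{Step 4: the electric directions.} For $(i,j,k)$ in cyclic order,
\be
[T_i,T_j]=\big(0,\,0,\,e\,(\mathbf{e}_j\,\partial_i\varphi_\bq-\mathbf{e}_i\,\partial_j\varphi_\bq),\,0\big)=-e\,W_{\varphi_\bq\mathbf{e}_k}\ ,
\ee
where $\partial_i$ acts on $\bx$. By (ii) this field is null. It describes a small loop of electric flux centered on the charge.

This flux loop can be moved to any other point. The flow of $n^iT_i$ for unit time is
\be
\Psi_\bn(\bq,\bp,\bE,\bB)=\Big(\bq+\bn,\ \bp,\ \bE-e\,\bn\int_0^1d\tau\,\varphi_{\bq+\tau\bn},\ \bB\Big)\ .
\ee
By (ii) it preserves $\eta_t$. Its differential acts as the identity on vectors with $\delta\bq=0$. The vector $W_{\varphi_{\bq+\bn}\mathbf{e}_k}$ lies in the kernel of $\eta_t$ at $\Psi_\bn(z)$, and therefore also at $z$. This holds for every $\bn\in\mathbb{R}^3$.

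Fix $t$, $z$ and a tangent vector $u$, and consider the vector-valued distribution $\mathcal{T}(\ba)=\eta_t(u,W_\ba)$. We have just shown that each of its components annihilates all translates of $\varphi$. In Fourier space this reads
\be
\widehat{\mathcal{T}}(\bk)\,\widehat\varphi(\bk)=0\ .
\ee
By (c), $\mathcal{T}$ belongs to $H^{-s-1}$, so $\widehat{\mathcal{T}}$ is a locally square integrable function. The function $\widehat\varphi$ is real analytic and not identically zero, so it is nonzero almost everywhere. Hence $\mathcal{T}=0$, and every $W_\ba$ is null.

\medskip
\emph{Step 5: the magnetic directions.} By (i), the field
\be
[X,W_\ba]=-e\,\langle\nabla\times\ba\rangle^k\,V_k+W'_{\nabla\times\ba}
\ee
is null, and hence so is $W'_{\nabla\times\ba}$. The distribution $\mathcal{T}'(\ba)=\eta_t(u,W'_\ba)$ therefore vanishes on curls. It vanishes on gradients by the definition of $W'_\ba$. It thus vanishes on $\nabla^2\ba$ for every $\ba$, which means that $k^2\,\widehat{\mathcal{T}'}=0$. By (c), $\widehat{\mathcal{T}'}$ is again a function, so $\mathcal{T}'=0$.

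All the vector fields (\ref{fields}) are now null. They span every tangent space, so $\eta_t=0$. This proves (\ref{rigid}).

\begin{thebibliography}{99}

\bibitem{jackiw} R.~Jackiw, ``(Constrained) quantization without tears,'' arXiv:hep-th/9306075.

\bibitem{BNS} J.~Bernabeu and J.~Navarro-Salas, ``A non-local action for electrodynamics: duality symmetry and the Aharonov-Bohm effect, revisited,'' Symmetry \textbf{11}, 1191 (2019), arXiv:1910.05041.

\bibitem{AB} Y.~Aharonov and D.~Bohm, Phys. Rev. \textbf{115}, 485 (1959).

\bibitem{AA} N.~Anderson and A.~M.~Arthurs, Int. J. Electron. \textbf{45}, 333 (1978).

\bibitem{rosen} J.~Rosen, Am. J. Phys. \textbf{48}, 1071 (1980).

\bibitem{vollick} D.~N.~Vollick, ``Lagrangian and Hamiltonian formulation of classical electrodynamics without potentials,'' Eur. Phys. J. Plus \textbf{132}, 420 (2017), arXiv:2101.10118.

\bibitem{MJ} T.~A.~Morgan and D.~W.~Joseph, Nuovo Cimento \textbf{39}, 494 (1965).

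\bibitem{sudbery} A.~Sudbery, J. Phys. A \textbf{19}, L33 (1986).

\bibitem{ACR} A.~Aggarwal, S.~Chakrabarti and M.~Raman, ``Monopoles, clarified,'' arXiv:2504.16673.

\bibitem{CS} D.~G.~Currie and E.~J.~Saletan, J. Math. Phys. \textbf{7}, 967 (1966).

\bibitem{henneaux} M.~Henneaux, ``Equations of motion, commutation relations and ambiguities in the Lagrangian formalism,'' Ann. Phys. (N.Y.) \textbf{140}, 45 (1982).

\bibitem{DT} S.~Deser and C.~Teitelboim, Phys. Rev. D \textbf{13}, 1592 (1976).

\bibitem{SS} J.~H.~Schwarz and A.~Sen, Nucl. Phys. B \textbf{411}, 35 (1994).

\bibitem{lipkin} D.~M.~Lipkin, J. Math. Phys. \textbf{5}, 696 (1964).

\bibitem{calkin} M.~G.~Calkin, Am. J. Phys. \textbf{33}, 958 (1965).

\bibitem{CB} R.~P.~Cameron and S.~M.~Barnett, New J. Phys. \textbf{14}, 123019 (2012).

\bibitem{plebanski} J.~Plebanski, Phys. Rev. \textbf{118}, 1396 (1960).

\bibitem{belinfante} F.~J.~Belinfante, Phys. Rev. \textbf{128}, 2832 (1962).

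\bibitem{ACoR} Y.~Aharonov, E.~Cohen and D.~Rohrlich, Phys. Rev. A \textbf{93}, 042110 (2016).

\bibitem{spohn} H.~Spohn, \emph{Dynamics of Charged Particles and Their Radiation Field} (Cambridge University Press, 2004).

\bibitem{douglas} J.~Douglas, Trans. Am. Math. Soc. \textbf{50}, 71 (1941).

\bibitem{HS} S.~A.~Hojman and L.~C.~Shepley, J. Math. Phys. \textbf{32}, 142 (1991).

\bibitem{BT} R.~Bott and L.~W.~Tu, \emph{Differential Forms in Algebraic Topology} (Springer, 1982), \S4.

\bibitem{segal} I.~Segal, ``Non-linear semi-groups,'' Ann. Math. \textbf{78}, 339 (1963).

\end{thebibliography}

\end{document}
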